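\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.2cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
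\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Positivity Implies Inducibility:\\ Existence of Holomorphically Induced and Positive Energy Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $G$ be a $1$-connected regular Fr\'echet--Lie group with a smooth $\R$-action that is periodic or, more generally, has a spectral gap. Let $H$ be the connected group of fixed points. We determine which smooth unitary representations of $H$ can be holomorphically induced to $G$. They are exactly those for which the Shapovalov form on the associated Verma module is positive semidefinite, and they parametrize the smooth positive energy representations of $G$. The representation of $H$ need not be bounded or have analytic vectors, and $G$ need not be a Baker--Campbell--Hausdorff group. Our one further assumption is a Sobolev estimate for the adjoint action. It holds for all Banach--Lie groups, for gauge groups and diffeomorphism groups over compact manifolds, and for their central extensions. The main step is an integration theorem for unitary Lie algebra modules of positive energy in which no energy bounds are assumed.
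\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a connected Lie group, possibly of infinite dimension, and let $\alpha$ be a smooth action of $\R$ on $G$. A smooth unitary representation of $G$ has \emph{positive energy} if it extends to a smooth representation of $G\rtimes_\alpha\R$ in which the generator of $\R$ is non-negative. To classify such representations one passes to the subspace of lowest energy. This carries a representation $\sigma$ of the connected fixed point group $H$, from which one tries to rebuild the representation of $G$ by holomorphic induction. Neeb developed this method for norm-continuous $\sigma$, first for Banach--Lie groups \cite{Nee13} and then for certain Fr\'echet--Lie groups \cite[App.~C]{Nee14}. Niestijl \cite{Nie23} extended it to unbounded $\sigma$, assuming that $G$ is a Baker--Campbell--Hausdorff (BCH) group and that there are enough analytic vectors.

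These results show that $\sigma$ determines the representation of $G$. A classification also requires knowing \emph{which $\sigma$ occur}. Neeb and Russo single this out as a key problem \cite[Sec.~2]{NR21}, and it is the step that remains open in the examples of \cite[Sec.~8]{Nie23}. The general criteria in \cite[App.~C]{Nee14} and \cite[Sec.~4.3]{Nie23} ask for a positive definite function on the group or on an identity neighborhood. Neeb and Russo found an intrinsic necessary condition. It is sufficient for compact Lie groups and their direct limits, but not in general.

There is a natural candidate for the answer. The spectrum of $\alpha$ gives a decomposition $\g_\C=\n_-\oplus\h_\C\oplus\n_+$, and hence a projection $E_0:\cU(\g_\C)\to\cU(\h_\C)$. If $\sigma$ is a norm-continuous representation that occurs, then the \emph{Shapovalov form} is positive semidefinite:
\begin{equation}\label{eq:P}\tag{P}
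\sum_{i,j}\la v_i,d\sigma(E_0(u_i^*u_j))v_j\ra\geq0\qquad\text{for all finite families } u_i\in\cU(\n_+),\ v_i\in V_\sigma^\infty .
\end{equation}
Condition \eqref{eq:P} makes sense for every smooth $\sigma$, and it involves only $\sigma$ and the Lie bracket. It produces a unitary module for the Lie algebra, and the difficulty is to integrate that module. This was done by Harish-Chandra for semisimple groups \cite{HC55}, and by Goodman and Wallach for loop groups and the Virasoro group \cite{GW84,GW85}. The general integration theorems rest on analytic information about the module. Toledano Laredo \cite{TL99} assumes linear energy bounds, Neeb \cite{Nee11} assumes analytic vectors, and Merigon \cite{Me11} assumes that the generators are essentially skew-adjoint and have invariant domains.

We show that no such information is needed. \textbf{Our main result, Theorem~\ref{thm:main}, says that a smooth unitary representation $\sigma$ of $H$ is holomorphically inducible if and only if it satisfies \eqref{eq:P}.} Here $G$ is a $1$-connected regular Fr\'echet--Lie group, and $\alpha$ is periodic or satisfies the spectral gap condition of \cite{Nie23}. We also assume that $\g$ is \emph{locally Sobolev} (Definition~\ref{def:sob}), a property of the Lie algebra alone. It holds for Banach--Lie algebras, for gauge algebras and vector fields on compact manifolds, and for their central extensions. The theory therefore reaches groups that are not BCH, such as the Virasoro group, which \cite{Nie23} had to exclude. We do not know whether the Sobolev condition can be dropped (Problem~\ref{prob}).

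The proof has three steps. First, the Sobolev condition gives every unitary module a family of Hilbert norms in which $\g$ acts skew-symmetrically up to bounded errors. These norms control solutions of evolution equations, but they do not produce solutions. Second, positivity of the energy produces them. If $a$ is a lowering operator, the heat flow of $aa^*$ on one energy level yields the heat flow of $a^*a$ on the next. The two operators differ by $[a,a^*]\in\h_\C$, which is already integrated, so we can climb through all the levels. Third, the heat flow of $a^*a+aa^*$ makes Euler's scheme for $a-a^*$ stable.

Several of the tools are classical. The use of a Laplacian to integrate a Lie algebra representation is due to Nelson \cite{Nel59}. Energy estimates on Sobolev scales underlie \cite{Om97,GW85,TL99}. We use Trotter's product formula \cite{Tr59} and a semigroup form of the commutation formula for $a^*a$ and $aa^*$ \cite{De78}. The final passage from evolution equations to the group follows \cite{TL99,JN19}.

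\subsubsection*{Structure of the paper}
\begin{itemize}
\item Section~\ref{sec:prelim} introduces locally Sobolev Lie algebras, unitary modules and evolution equations.
\item Section~\ref{sec:est} constructs the Sobolev norms and derives a priori estimates.
\item Section~\ref{sec:int} proves the integration theorem.
\item Section~\ref{sec:hol} deduces the inducibility criterion and the parametrization of positive energy representations.
\item Section~\ref{sec:ex} discusses examples and the role of the hypotheses.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Inner products are linear in the second argument. We write $\cU:=\cU(\g_\C)$, and $u\mapsto u^*$ is the antilinear anti-automorphism with $x^*=-x$ for $x\in\g$. A vector in a unitary representation is \emph{smooth} if its orbit map is smooth. The representation is \emph{smooth} if such vectors are dense.

\subsection{Locally Sobolev Lie algebras}

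\begin{definition}\label{def:sob}
Let $\s$ be a real Fr\'echet--Lie algebra.
\begin{itemize}
\item A continuous norm $\nu$ on $\s$ that comes from an inner product is \emph{admissible} if for every $x\in\s$ there is a constant $c_\nu(x)$ with
\[
|\la[x,y],y\ra_\nu|\le c_\nu(x)\,\nu(y)^2\qquad\text{for all }y\in\s .
\]
\item We call $\s$ \emph{Sobolev} if it is nuclear, its topology is defined by admissible norms, and every $\ad_x$ generates a one-parameter group $e^{t\ad_x}$ of linear maps whose orbits are $C^1$-solutions of $\dot y_t=[x,y_t]$.
\item A Fr\'echet--Lie algebra $\g$ is \emph{locally Sobolev} if each finite subset of $\g$ lies in the image of a continuous homomorphism $\iota:\s\to\g$ with $\s$ Sobolev.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:sob}
The following Fr\'echet--Lie algebras are locally Sobolev.
\begin{enumerate}
\item Any $\g$ such that, for each finite $S\subseteq\g$ and each continuous seminorm $p$, there is a constant $C$ with
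\[
p([y_1,[y_2,\dots,[y_{n-1},y_n]\dots]])\le C^n\qquad\text{for all $n$ and all }y_i\in S .
\]
This includes all Banach, nilpotent and locally multiplicatively convex Lie algebras.
\item The vector fields on a closed manifold, and every closed subalgebra that is invariant under the flows of its elements.
\item The central extension $\R\oplus_\omega\g$ of a locally Sobolev Lie algebra by a continuous cocycle $\omega$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $d:=|S|$. Realize the free Lie algebra on $S$ inside the tensor algebra, with the Euclidean norm $|\cdot|$ for which the words are orthonormal. Let $\s$ consist of the Lie series $\ell=\sum_{n\ge1}\ell_n$ for which $\nu_k(\ell)^2:=\sum_nk^{2n}|\ell_n|^2$ is finite for every $k\geq1$. This space is nuclear, because its part of degree $n$ has dimension at most $d^n$. We have
\[
\nu_k([x,y])\le2\Big(\sum_nk^n|x_n|\Big)\nu_k(y)\le2\nu_{2k}(x)\nu_k(y).
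\]
So $\ad_x$ is bounded for each $\nu_k$, and $\s$ is Sobolev. If $\ell_n=\sum_wc_ww$, then $\ell_n=\frac1n\sum_wc_w[w]$ by the Dynkin--Specht--Wever lemma, where $[w]$ is the iterated bracket of the word $w$. Evaluation in $\g$ therefore satisfies $p(\iota\ell_n)\le(C\sqrt d)^n|\ell_n|$, and it extends continuously to $\s$.

(2) These algebras are nuclear, and $e^{t\ad_X}$ is given by the flow of $X$. Choose a Riemannian metric. Then $[X,Y]=\nabla_XY-\nabla_YX$, and an integration by parts shows that the $H^k$-norms are admissible. So we can take $\s=\g$.

(3) Replace $\s$ by $\R\oplus_{\iota^*\omega}\s$. Use the norms $(z^2+\nu(y)^2)^{1/2}$, where $\nu$ is admissible and so large that $\iota^*\omega$ is $\nu$-continuous. The required one-parameter groups are $(z,y)\mapsto\big(z+\int_0^t\iota^*\omega(x,e^{s\ad_x}y)\,ds,\ e^{t\ad_x}y\big)$.
\end{proof}

From now on, $G$ is a Fr\'echet--Lie group that is regular in the sense of Milnor \cite{Mil84}, and its Lie algebra $\g$ is locally Sobolev. For a smooth curve $\xi:[0,T]\to\g$ we write $g^\xi_t$ for the curve in $G$ that starts at $e$ and has right logarithmic derivative $\xi$. By regularity, $g_t^\xi$ depends continuously on $(t,\xi)$.

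\subsection{Unitary modules}

\begin{definition}
A \emph{unitary $\g$-module} is a complex pre-Hilbert space $\cD$ with a representation of $\g$ by skew-symmetric operators, such that $x\mapsto\la\phi,x\psi\ra$ is continuous for all $\phi,\psi\in\cD$. The \emph{graph topology} is defined by the seminorms $\psi\mapsto\|u\psi\|$, $u\in\cU$. We write $\cH$ for the Hilbert completion of $\cD$, and $\cE$ for its completion in the graph topology.
\end{definition}

Every $u\in\cU$ is closable, so $\cE\subseteq\cH$. The algebra $\cU$ acts on $\cE$, and $\la u\phi,\psi\ra=\la\phi,u^*\psi\ra$ there. The map $\psi\mapsto(u\psi)_u$ identifies $\cE$ with a closed subspace of a product of Hilbert spaces. Hence \emph{bounded subsets of $\cE$ are relatively weakly compact}.

\begin{lemma}\label{lem:equi}
Let $B\subseteq\cE$ be bounded and let $r\geq1$. There is a continuous seminorm $p$ on $\g$ such that $\|x_1\cdots x_r\psi\|\le p(x_1)\cdots p(x_r)$ for all $x_i\in\g$ and $\psi\in B$.
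\end{lemma}
\begin{proof}
For $\phi\in\cD$, the map $x\mapsto x\phi\in\cH$ has closed graph and is therefore continuous. Let $\psi\in\cE$ and $u\in\cU$. The identity $\la\phi,ux\psi\ra=-\la xu^*\phi,\psi\ra$ shows that $x\mapsto ux\psi$ also has closed graph. So the maps $(x_1,\dots,x_r)\mapsto x_1\cdots x_r\psi$, $\psi\in B$, are separately continuous and pointwise bounded. Since $\g$ is Fr\'echet, they are equicontinuous.
\end{proof}

\subsection{Evolution equations}

Let $(A_t)_{0\le t\le T}$ be a continuous curve in $\g$ or in a finite-dimensional subspace of $\cU$.

\begin{definition}
A \emph{solution} for $A$ is a $C^1$-curve $[0,T]\to\cE$ with $\dot\psi_t=A_t\psi_t$. Let $\cF\subseteq\cE$ be a closed subspace. We say that $A$ is \emph{solvable on $\cF$} if every $\psi\in\cF$ is the initial value of a solution with values in $\cF$. For constant $A$ we require this for every $T$.
\end{definition}

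\begin{lemma}\label{lem:compact}~
\begin{enumerate}
\item Let $(\psi_t)$ be bounded in $\cE$ and weakly continuous in $\cH$. Suppose that $\la\phi,\psi_t-\psi_0\ra=\int_0^t\la A_s^*\phi,\psi_s\ra\,ds$ for all $\phi\in\cD$. Then $(\psi_t)$ is a solution.
\item Let $\psi\in\cF$. Suppose that $\psi^n:[0,T]\to\cF$ are piecewise continuous curves with values in a common bounded set, and that
\[
\sup_t\Big\|\psi_t^n-\psi-\int_0^tA_s\psi_s^n\,ds\Big\|\longrightarrow0 .
\]
Then there is a solution in $\cF$ with initial value $\psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Replacing $\phi$ by $u^*\phi$ gives $\|u(\psi_t-\psi_s)\|\le|t-s|\sup_\tau\|uA_\tau\psi_\tau\|$. The supremum is finite by Lemma~\ref{lem:equi}. So $\psi_t$ is continuous in $\cE$, and by the same lemma so is $A_t\psi_t$. Hence $\psi_t=\psi_0+\int_0^tA_s\psi_s\,ds$ in $\cE$.

(2) Let $\psi_t\in\cF$ be the weak limit of $\psi^n_t$ along a fixed free ultrafilter. We have $\|\psi^n_t-\psi^n_s\|\le C|t-s|+o(1)$, uniformly in $s$ and $t$. So $\la A_s^*\phi,\psi_s^n\ra$ converges uniformly in $s$ along the ultrafilter, and (1) applies to the limit.
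\end{proof}

\begin{lemma}\label{lem:cov}
Let $(\psi_t)$ be a solution for a smooth curve $\xi$ in $\g$, and let $u\in\cU$. Then $\Ad(g_t^\xi)(u)\psi_t$ is also a solution, and
\begin{equation}\label{eq:cov}
\|u\psi_t\|=\|\Ad(g_t^\xi)^{-1}(u)\psi_0\| .
\end{equation}
In particular, solutions are unique. If $x\in\g$ has solutions for a dense subspace of initial values in $\cE$, then $x$ is solvable on $\cE$.
\end{lemma}
\begin{proof}
Let $y\in\g$ and $y_t:=\Ad(g_t^\xi)y$, so that $\dot y_t=[\xi_t,y_t]$. The curve $y_t\psi_t$ is bounded in $\cE$. For $\phi\in\cD$, the derivative of $\la\phi,y_t\psi_t\ra=-\la y_t\phi,\psi_t\ra$ is
\[
\la\phi,([\xi_t,y_t]+y_t\xi_t)\psi_t\ra=\la\phi,\xi_ty_t\psi_t\ra .
\]
So $y_t\psi_t$ is a solution by Lemma~\ref{lem:compact}(1). Iterating gives the first claim. Solutions have constant norm by skew-symmetry, which gives \eqref{eq:cov}.

For the last claim, approximate $\psi\in\cE$ by a net of initial values of solutions. By \eqref{eq:cov}, these solutions converge in $\cE$ for each $t$, and uniformly in $\cH$. The limit satisfies \eqref{eq:cov}, so it is bounded on $[0,T]$. Now use Lemma~\ref{lem:compact}(1).
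\end{proof}

\section{A priori estimates}\label{sec:est}

\subsection{Sobolev norms on $\cE$}

Let $\iota:\s\to\g$ be as in Definition~\ref{def:sob}, and let $\s$ act on $\cE$ through $\iota$. For $\psi\in\cE$ put $T^r_\psi(y_1,\dots,y_r):=y_1\cdots y_r\psi$. For an admissible norm $\nu$ on $\s$, define
\[
\|\psi\|_{m,\nu}^2:=\sum_{r=0}^m\ \sup_{(e_j)}\sum_{j_1,\dots,j_r}\|T_\psi^r(e_{j_1},\dots,e_{j_r})\|^2\ \in[0,\infty],
\]
where $(e_j)$ runs over the finite $\nu$-orthonormal families in $\s$. The $r$-th summand is the squared Hilbert--Schmidt norm of $T_\psi^r$ on the $r$-th Hilbert tensor power of the completion of $(\s,\nu)$. So wherever $\|\cdot\|_{m,\nu}$ is finite, it comes from an inner product $\la\cdot,\cdot\ra_{m,\nu}$. We will use the following properties.
\begin{enumerate}
\item[(N1)] We have $\|y\psi\|_{m,\nu}\le\nu(y)\|\psi\|_{m+1,\nu}$ for $y\in\s$.
\item[(N2)] The function $\|\cdot\|_{m,\nu}$ is lower semicontinuous on $\cE$, and it decreases as $\nu$ increases. If $\nu'$ is admissible, then so is $\nu_\epsilon:=(\nu^2+\epsilon\nu'^2)^{1/2}$, with constants $\max(c_\nu,c_{\nu'})$. Moreover $\|\psi\|_{m,\nu}=\sup_{\epsilon>0}\|\psi\|_{m,\nu_\epsilon}$.
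\item[(N3)] For each $m$ and each bounded $B\subseteq\cE$, there is an admissible $\nu$ with $\sup_B\|\cdot\|_{m,\nu}<\infty$.
\end{enumerate}
Property (N1) is clear. For (N2), restrict to finite-dimensional subspaces of $\s$. For (N3), take a seminorm $p$ as in Lemma~\ref{lem:equi} that works for all $r\le m$. By nuclearity, there is an admissible $\nu$ for which $\sum_jp(\iota e_j)^2$ is bounded over all $\nu$-orthonormal families.

\begin{lemma}\label{lem:energy}
Let $x\in\s$, and suppose that $\|\phi\|_{m+1,\nu}$ and $\|\psi\|_{m+1,\nu}$ are finite. Then
\[
|\la x\phi,\psi\ra_{m,\nu}+\la\phi,x\psi\ra_{m,\nu}|\le2m\,c_\nu(x)\,\|\phi\|_{m,\nu}\|\psi\|_{m,\nu}.
\]
\end{lemma}
\begin{proof}
The expression inside the absolute value is a Hermitian form, so we may assume that $\phi=\psi$. Fix $r\le m$, and write $T:=T_\psi^r$ and $c:=c_\nu(x)$. We have
\[
T^r_{x\psi}=xT-Q,\qquad Q(y_1,\dots,y_r):=\sum_iT(y_1,\dots,[x,y_i],\dots,y_r).
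\]
Both $T^r_{x\psi}$ and $xT$ are obtained by fixing one argument of $T_\psi^{r+1}$. They are therefore Hilbert--Schmidt, and so is $Q$. By skew-symmetry, $\Re\la T,xT\ra=0$.

By admissibility, $R_\tau:=(e^{\tau\ad_x})^{\otimes r}$ extends to a strongly continuous group on the Hilbert tensor power, with $\|R_\tau\|\le e^{rc|\tau|}$. On elementary tensors we have $TR_\tau-T=\int_0^\tau QR_s\,ds$. The adjoint group $R_s^*$ is also strongly continuous, so the integrand is continuous in the Hilbert--Schmidt norm. Hence $\|TR_\tau\|^2$ has derivative $2\Re\la T,Q\ra$ at $\tau=0$. Since $\|TR_\tau\|\le e^{rc|\tau|}\|T\|$ for both signs of $\tau$, we get $|\Re\la T,Q\ra|\le rc\|T\|^2$. Now sum over $r$.
\end{proof}

Each estimate below involves only finitely many elements of $\g_\C$. Fix a finite set $S\subseteq\g$ whose complex span contains them. A \emph{norm over $S$ with constant $c$} consists of a homomorphism $\iota:\s\to\g$ as above, lifts $\tilde x\in\s$ of the elements $x\in S$, and an admissible norm $\nu$ with $c_\nu(\tilde x)\le c$ for all $x\in S$. When $m$ and $\nu$ are fixed we abbreviate $\|\cdot\|_*:=\|\cdot\|_{m,\nu}$.

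\emph{The letter $C$ will denote constants that depend only on $m$, on $c$ and on the elements of $\cU$ involved, and not otherwise on $\nu$.} With this convention, Lemma~\ref{lem:energy} gives
\begin{equation}\label{eq:adj}
|\la\phi,z\psi\ra_*-\la z^*\phi,\psi\ra_*|\le C\|\phi\|_*\|\psi\|_*\qquad\text{for }z\in\operatorname{span}_\C S .
\end{equation}

We call $\nu$ \emph{$m$-adapted} to a set $\Gamma\subseteq\cE$ if $\sup_\Gamma\|\cdot\|_{m+5,\nu}<\infty$. Adapted norms are the ones with which we can compute. The next lemma shows that estimates in adapted norms suffice, although such norms depend on $\Gamma$.

\begin{lemma}\label{lem:transfer}
Let $\psi\in\cE$ and $u=y_1\cdots y_m$ with $y_i\in\g$. There are numbers $c_0$ and $K$, depending only on $\psi$, $u$ and $S$, with the following property. Let $\Gamma\subseteq\cE$ be bounded, and suppose that
\begin{equation}\label{eq:control}
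\sup_{\phi\in\Gamma}\|\phi\|_{k,\nu}\le b(k,c)\,\|\psi\|_{k,\nu}
\end{equation}
for all $k$ and $c$ and every $k$-adapted norm $\nu$ over $S$ with constant $c$, where the $b(k,c)$ are finite. Then
\[
\sup_{\phi\in\Gamma}\|u\phi\|\le K\,b(m,c_0).
\]
In particular, a union of bounded sets that satisfy \eqref{eq:control} with the same $\psi$ and $b$ is bounded in $\cE$.
\end{lemma}
\begin{proof}
Choose $\iota:\s\to\g$ together with lifts of the elements of $S$ and of the $y_i$. By (N3) there is an admissible $\nu$ with $\|\psi\|_{m+5,\nu}<\infty$. Let $c_0$ be a constant for $\nu$, and put $K:=\|\psi\|_{m,\nu}\prod_i\nu(\tilde y_i)$. By (N1) and \eqref{eq:control}, it suffices to show that $\nu$ is $m$-adapted to $\Gamma$.

Use (N3) again to find $\nu'$ that is $(m+5)$-adapted to $\Gamma$. Then every $\nu_\epsilon$ is $(m+5)$-adapted to $\Gamma$, with a constant $c'$ that does not depend on $\epsilon$. So
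\[
\sup_{\phi\in\Gamma}\|\phi\|_{m+5,\nu_\epsilon}\le b(m+5,c')\|\psi\|_{m+5,\nu_\epsilon}\le b(m+5,c')\|\psi\|_{m+5,\nu}.
\]
Let $\epsilon\to0$ and use (N2).
\end{proof}

\subsection{Dissipative operators}

Let $\cA\subseteq\cU$ be the convex cone generated by $\g$ and by the elements $-z^*z+\lambda z$, where $z\in\g_\C$ and $\lambda\in\C$.

\begin{lemma}\label{lem:diss}
Let $(\psi_t)$ be a solution for a constant $A\in\cA$, and let $\nu$ be $m$-adapted to its range. Then $\psi_t$ is differentiable with respect to $\|\cdot\|_{m+1,\nu}$, and
\[
\Re\la\psi_t,A\psi_t\ra_*\le C\|\psi_t\|_*^2,\qquad\|\psi_t\|_*\le e^{Ct}\|\psi_0\|_* .
\]
\end{lemma}
\begin{proof}
By (N1), $A^2\psi_t$ is bounded in $\|\cdot\|_{m+1,\nu}$. Taylor's formula and lower semicontinuity give $\|\psi_{t+s}-\psi_t-sA\psi_t\|_{m+1,\nu}=O(s^2)$. For $A\in\g$, the first inequality follows directly from \eqref{eq:adj}. For the other generators of $\cA$, the same estimate gives
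\[
\Re\la\psi,(-z^*z+\lambda z)\psi\ra_*\le-\|z\psi\|_*^2+C\|\psi\|_*\|z\psi\|_*\le C\|\psi\|_*^2 .
\]
The second inequality follows by Gronwall's lemma.
\end{proof}

Taking $m=0$ shows that solutions for $A\in\cA$ are unique. We denote them by $e^{tA}\psi$.

\begin{proposition}\label{prop:sum}
Let $A_1,\dots,A_d\in\cA$ be solvable on $\cF$, and let $f_i:[0,T]\to[0,\infty)$ be continuous. Then $A_t:=\sum_if_i(t)A_i$ is solvable on $\cF$.
\end{proposition}
\begin{proof}
Let $\psi\in\cF$ and $\tau:=T/n$. Starting from $\psi$, define a continuous curve $\psi^n$ in $\cF$ as follows. On $[j\tau,(j+1)\tau]$, follow the flows of $d\,f_1(j\tau)A_1,\dots,d\,f_d(j\tau)A_d$ in turn, each for a time $\tau/d$. The range of $\psi^n$ is compact. By Lemma~\ref{lem:diss}, it satisfies \eqref{eq:control} with a function $b$ that does not depend on $n$.

By Lemma~\ref{lem:transfer}, the curves $\psi^n$ are uniformly bounded in $\cE$. They are therefore uniformly Lipschitz in $\cE$. So the integral of $\dot\psi^n_s-A_s\psi^n_s$ over each interval $[j\tau,(j+1)\tau]$ is $o(\tau)$, uniformly in $j$, and Lemma~\ref{lem:compact}(2) applies.
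\end{proof}

\begin{proposition}\label{prop:gauss}
Let $x\in\g$, and suppose that $x$ and $-x$ are solvable on $\cF$. Then $\epsilon x^2+\lambda x\in\cA$ is solvable on $\cF$ for all $\epsilon>0$ and $\lambda\in\C$.
\end{proposition}
\begin{proof}
Let $\psi\in\cF$. The set $\{e^{sx}\psi:|s|\le R\}$ satisfies \eqref{eq:control} with $b=e^{CR}$. By Lemma~\ref{lem:transfer}, the smooth curve $s\mapsto e^{sx}\psi$ grows at most exponentially in each seminorm of $\cE$. Hence
\[
\psi_t:=\int_\R k_t(s)\,e^{sx}\psi\,ds,\qquad k_t(s):=\frac{1}{\sqrt{4\pi\epsilon t}}\,e^{-(s-\lambda t)^2/4\epsilon t},
\]
converges in $\cF$ for $t>0$. The kernel satisfies $\partial_tk=\epsilon\,\partial_s^2k-\lambda\,\partial_sk$, so integration by parts gives $\dot\psi_t=(\epsilon x^2+\lambda x)\psi_t$. Moreover $\int k_t=1$, and $|k_t|$ is $e^{t(\operatorname{Im}\lambda)^2/4\epsilon}$ times a Gaussian probability density with center $t\Re\lambda$ and variance $2\epsilon t$. So $\psi_t\to\psi$ in $\cE$ as $t\to0$.
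\end{proof}

\section{Integration of unitary modules}\label{sec:int}

\subsection{The integration theorem}

\begin{theorem}\label{thm:int}
Let $G$ be a $1$-connected regular Fr\'echet--Lie group whose Lie algebra $\g$ is locally Sobolev, and let $\cD$ be a unitary $\g$-module. Let $\h\subseteq\g$ be a subalgebra, and let $\mathcal P$ be a family of closed subspaces of $\g_\C$. Assume the following.
\begin{enumerate}
\item[(a)] For every $x\in\h$, every vector in $\cD$ is the initial value of a solution for $x$.
\item[(b)] Each $\p\in\mathcal P$ is invariant under $\Ad(\exp\h)$ and satisfies $[\p,\p^*]\subseteq\h_\C$.
\item[(c)] For each $\p\in\mathcal P$, the vectors that are annihilated by some power $\p^n\subseteq\cU$ are dense in $\cE$.
\item[(d)] The spaces $\h_\C$, $\p$ and $\p^*$, for $\p\in\mathcal P$, span a dense subspace of $\g_\C$.
\end{enumerate}
Then there is a smooth unitary representation $\rho$ of $G$ on $\cH$ such that $\cE$ is an invariant subspace of smooth vectors on which $d\rho$ is the given action. For $\psi\in\cE$ and any smooth curve $\xi$ in $\g$, the curve $\rho(g_t^\xi)\psi$ is the solution for $\xi$. In particular, every $x\in\g$ is essentially skew-adjoint on $\cD$.
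\end{theorem}

Before the proof, we record the special case of a graded module.

\begin{corollary}\label{cor:graded}
Let $G$ be as in Theorem~\ref{thm:int}. Let $\alpha$ be an $\R$-action on $G$ whose eigenspaces $\g_\omega\subseteq\g_\C$, with eigenvalues $e^{i\omega t}$, span a dense subspace. Let $\cD$ be a unitary module for which (a) holds with $\h:=\g\cap\g_0$. Suppose that there are subspaces $\cD_E\subseteq\cD$, $E\in\R$, with dense span in $\cE$, such that
\[
\g_\omega\cD_E\subseteq\cD_{E+\omega}\qquad\text{and}\qquad\cD_E=0\ \text{ for }E<0 .
\]
Then $\cD$ integrates to a smooth unitary representation of $G$.
\end{corollary}
\begin{proof}
Take $\mathcal P:=\{\g_\omega:\omega<0\}$.
\end{proof}

The proof of Theorem~\ref{thm:int} occupies the rest of this section.

\subsection{Heat equations on the energy levels}

Fix $\p\in\mathcal P$ and $a\in\p$. Put
\[
h:=[a,a^*],\qquad\Delta:=a^*a+aa^*,\qquad\cF_n:=\{\psi\in\cE:\p^{n+1}\psi=0\}\quad(n\geq-1).
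\]
The $\cF_n$ form an increasing sequence of closed subspaces with $\cF_{-1}=0$, and their union is dense by (c). Clearly $a\cF_n\subseteq\cF_{n-1}$. By (b) we have $[\h_\C,\p]\subseteq\p$, so $\h_\C$ preserves each $\cF_n$. Commuting $a^*$ to the left through a product of $n+2$ elements of $\p$ then shows that $a^*\cF_n\subseteq\cF_{n+1}$.

By (a) and Lemma~\ref{lem:cov}, every element of $\h$ is solvable on $\cE$. By (b) and \eqref{eq:cov}, it is solvable on each $\cF_n$. As $h=h^*\in\h_\C$, this applies to $\pm ih\in\h$.

\begin{proposition}\label{prop:ladder}
The operators $-a^*a$, $-aa^*$ and $-\Delta$ are solvable on every $\cF_n$.
\end{proposition}
\begin{proof}
We use induction on $n$, the case $n=-1$ being trivial. Suppose that $-aa^*$ is solvable on $\cF_{n-1}$. For $\psi\in\cF_n$, define
\[
\psi_t:=\psi-\int_0^ta^*e^{-s\,aa^*}a\psi\,ds\ \in\cF_n .
\]
Then $a\psi_t=e^{-t\,aa^*}a\psi$, and hence $\dot\psi_t=-a^*a\psi_t$. So $-a^*a$ is solvable on $\cF_n$.

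Next we use $aa^*=a^*a+h$. The operator $h$ need not be bounded below, so we add a viscosity term. Proposition~\ref{prop:gauss}, with $x=ih$ and $\lambda=i$, shows that $-\epsilon h^2-h$ is solvable on $\cF_n$ for $0<\epsilon\le1$. By Proposition~\ref{prop:sum}, so is
\[
A_\epsilon:=-a^*a+(-\epsilon h^2-h)=-aa^*-\epsilon h^2 .
\]
Now $-aa^*$ and $-h^2$ both belong to $\cA$. Lemma~\ref{lem:diss} therefore holds for $A_\epsilon$ with a constant that is \emph{independent of $\epsilon$}. By Lemma~\ref{lem:transfer}, the vectors $e^{tA_\epsilon}\psi$, for $0\le t\le T$ and $0<\epsilon\le1$, form a bounded subset of $\cF_n$. In particular, $\epsilon h^2e^{tA_\epsilon}\psi\to0$ uniformly in $t$ as $\epsilon\to0$. Lemma~\ref{lem:compact}(2) shows that $-aa^*$ is solvable on $\cF_n$. Finally, $-\Delta$ is solvable by Proposition~\ref{prop:sum}.
\end{proof}

\begin{corollary}\label{cor:esa}
The operator $\Delta$ is essentially self-adjoint on $\cD$.
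\end{corollary}
\begin{proof}
Since $\Delta\geq0$, it suffices to show that $(1+\Delta)\cD$ is dense. Let $\zeta$ be orthogonal to it, and hence to $(1+\Delta)\cE$. For $\psi\in\cF_n$ we get $\la\zeta,e^{-t\Delta}\psi\ra=e^t\la\zeta,\psi\ra$, whereas $\|e^{-t\Delta}\psi\|\le\|\psi\|$. So $\zeta$ is orthogonal to every $\cF_n$, and $\zeta=0$.
\end{proof}

\subsection{From heat equations to one-parameter groups}

\begin{proposition}\label{prop:euler}
The element $x:=a-a^*\in\g$ is solvable on $\cE$.
\end{proposition}
\begin{proof}
Let $\phi\in\bigcup_n\cF_n$, and put $\phi_t:=e^{-t\Delta}\phi$ on a compact time interval. Let $\nu$ be $m$-adapted to this curve, and define
\[
f(t):=\|\phi_t\|_*^2,\qquad w(t):=\|a\phi_t\|_*^2+\|a^*\phi_t\|_*^2 .
\]
These functions are differentiable by Lemma~\ref{lem:diss}. Apply \eqref{eq:adj} to the pairs $(\phi_t,a\phi_t)$ and $(\phi_t,a^*\phi_t)$, and then to $(a\phi_t,\Delta\phi_t)$ and $(a^*\phi_t,\Delta\phi_t)$. We obtain
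\[
f'\le-2w+C\sqrt{fw}\le-w+Cf,\qquad
w'\le-2\|\Delta\phi_t\|_*^2+C\sqrt w\,\|\Delta\phi_t\|_*\le Cw .
\]
So $(f+tw)'\le C(f+tw)$, and hence $f(t)+tw(t)\le e^{Ct}\|\phi\|_*^2$. On the other hand, \eqref{eq:adj} gives
\[
\|(1+\tau x)\phi_t\|_*^2\le(1+C\tau)f(t)+2\tau^2w(t).
\]
Taking $t=2\tau^2$, we arrive at the stability estimate
\begin{equation}\label{eq:stable}
\|(1+\tau x)e^{-2\tau^2\Delta}\phi\|_*\le e^{C\tau}\|\phi\|_*\qquad(0<\tau\le1).
\end{equation}

Now let $\psi\in\bigcup_n\cF_n$ and $\tau:=T/N\le1$. Define
\[
\psi^{(0)}:=\psi,\qquad\psi^{(j+1)}:=(1+\tau x)e^{-2\tau^2\Delta}\psi^{(j)}.
\]
All these vectors lie in $\bigcup_n\cF_n$. Consider the compact set
\[
\Gamma_N:=\{e^{-t\Delta}\psi^{(j)}:0\le j\le N,\ 0\le t\le2\tau^2\}.
\]
By \eqref{eq:stable} and Lemma~\ref{lem:diss}, it satisfies \eqref{eq:control} with $b$ independent of $N$. So $\bigcup_N\Gamma_N$ is bounded in $\cE$, by Lemma~\ref{lem:transfer}. Consequently
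\[
\psi^{(j+1)}-\psi^{(j)}-\tau x\psi^{(j)}=-(1+\tau x)\int_0^{2\tau^2}\Delta e^{-t\Delta}\psi^{(j)}\,dt=O(\tau^2),
\]
uniformly in $j$. Lemma~\ref{lem:compact}(2), applied to the step functions $t\mapsto\psi^{(\lfloor t/\tau\rfloor)}$, gives a solution for $x$ with initial value $\psi$. These initial values are dense, so Lemma~\ref{lem:cov} completes the proof.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:int}}

\emph{Every smooth curve $\xi$ in $\g$ is solvable on $\cE$.} By (d), the elements of $\h$ and the elements $a-a^*$ span a dense subspace of $\g$. Each of them is solvable on $\cE$, and so is its negative. Thus $\xi$ is a $C^\infty$-limit of curves $\xi^n$ that are finite linear combinations of such elements with smooth coefficients. Splitting the coefficients into positive and negative parts, we see from Proposition~\ref{prop:sum} that each $\xi^n$ is solvable.

Let $\psi^n_t$ be the solution for $\xi^n$ with initial value $\psi$. By regularity, the points $g_t^{\xi^n}$ lie in a compact subset of $G$. By \eqref{eq:cov} and Lemma~\ref{lem:equi}, the $\psi_t^n$ lie in a bounded subset of $\cE$, and $(\xi^n_t-\xi_t)\psi_t^n\to0$ uniformly. So Lemma~\ref{lem:compact}(2) gives a solution for $\xi$.

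\emph{The solution at time $t$ depends only on $g_t^\xi$.} Write $W_t^\xi\psi$ for the solution. The operator $W^\xi_t$ is an isometry of $\cE$, and it is onto because we can reverse time. So it extends to a unitary operator on $\cH$. Let $\eta$ be a second curve. Differentiating $\la W_s^\eta\phi,W_s^\xi\psi\ra$ and using Lemma~\ref{lem:cov}, we find for $\psi\in\cE$ that
\begin{equation}\label{eq:duhamel}
W_t^\eta\psi-W_t^\xi\psi=W_t^\eta\int_0^t(W_s^\eta)^{-1}W_s^\xi\,\big(\Ad(g_s^\xi)^{-1}(\eta_s-\xi_s)\big)\psi\,ds .
\end{equation}
In particular, if $\eta\to\xi$ uniformly, then $W_t^\eta\to W_t^\xi$ strongly and uniformly in $t$.

Let $g(r,t)$ be a smooth family of paths with $g(r,0)=e$, and let $\xi^r$ be the right logarithmic derivative of $g(r,\cdot)$. The Maurer--Cartan equation reads $\partial_t(g^{-1}\partial_rg)=\Ad(g)^{-1}\partial_r\xi^r$. So \eqref{eq:duhamel} gives
\[
\partial_rW_1^{\xi^r}\psi=W_1^{\xi^r}\,(g^{-1}\partial_rg)(r,1)\,\psi .
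\]
This vanishes if the endpoint $g(r,1)$ is fixed. As $G$ is $1$-connected, $\rho(g_1^\xi):=W_1^\xi$ is well defined. Concatenation of paths shows that $\rho$ is a homomorphism.

\emph{The vectors in $\cE$ are smooth.} Taking $\xi=0$ in \eqref{eq:duhamel} gives $\|W_1^\eta\psi-\psi\|\le\int_0^1\|\eta_s\psi\|\,ds$. Applied to straight lines in a convex chart at $e$, this shows that $\rho$ is strongly continuous. For $\psi\in\cE$, the maps
\[
F_r(g,y_1,\dots,y_r):=\rho(g)\,y_1\cdots y_r\psi
\]
are then continuous by Lemma~\ref{lem:equi}. They are linear in each $y_i$. The derivative of $F_r$ along the left invariant vector field of $y\in\g$ is $F_{r+1}(g,y,y_1,\dots,y_r)$. Hence all the $F_r$ are smooth, and so $\psi$ is a smooth vector.

Finally, $\cE$ is invariant under $\rho(\exp tx)$, so it is a core for the generator of this group. So is $\cD$, since it is dense in $\cE$.\qed

\section{Holomorphic induction and positive energy representations}\label{sec:hol}

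\subsection{Notation and preliminary observations}\label{sec:setting}

Let $G$ be a $1$-connected regular Fr\'echet--Lie group with locally Sobolev Lie algebra $\g$, and let $\alpha$ be a smooth $\R$-action on $G$. We assume that the induced action $\dot\alpha$ on $\g_\C$ has polynomial growth in the sense of \cite[Sec.~6.1]{Nie23}. For closed $E\subseteq\R$ we write $\g_\C(E)$ for the Arveson spectral subspace. Let $\h\subseteq\g$ be the subalgebra of fixed points. We assume the \emph{spectral gap condition}: for some $\delta>0$,
\[
\g_\C=\n_-\oplus\h_\C\oplus\n_+,\qquad\n_-:=\g_\C((-\infty,-\delta]),\quad\n_+:=\g_\C([\delta,\infty)).
\]
Both assumptions on $\alpha$ hold for every smooth $\T$-action, by Fourier expansion.

Let $H$ be a connected Lie group with an exponential function, together with a smooth homomorphism $H\to G^\alpha\subseteq G$ that identifies its Lie algebra with $\h$. The main case is $H=(G^\alpha)_0$, when this is a Lie subgroup with Lie algebra $\h$. Covering groups of $(G^\alpha)_0$ are also allowed.

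We use the following facts from \cite[Sec.~6.2, 7.1.1]{Nie23}, whose proofs do not involve the BCH property. The spaces $\g_\C(E)$ are closed, and they are preserved by every continuous linear map that commutes with $\dot\alpha$. Such maps include $\Ad_h$ for $h\in H$, and the projections onto $\n_\pm$ and $\h_\C$. Moreover $\g_\C(\emptyset)=0$, and
\[
\g_\C(E)\cap\g_\C(E')=\g_\C(E\cap E'),\qquad\g_\C(E)^*=\g_\C(-E),\qquad[\g_\C(E),\g_\C(E')]\subseteq\g_\C(\overline{E+E'}).
\]
It follows that $\g_\C(E)\subseteq\h_\C$ if $E\subseteq(-\delta,\delta)$.

Call a compact interval $I\subseteq[\delta,\infty)$ \emph{narrow} if its length is less than $\delta$. Convolution with an approximate identity whose Fourier transform has compact support shows that the elements with compact spectrum are dense in $\n_+$. If $I\subseteq[\delta,\infty)$ is a compact interval, a partition of unity shows that $\g_\C(I)$ is spanned by the spaces $\g_\C(I')$ with $I'\subseteq I$ narrow.

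Let $E_0:\cU\to\cU(\h_\C)$ be the projection along $\n_+\cU+\cU\n_-$. Let $(\sigma,V_\sigma)$ be a smooth unitary representation of $H$. A \emph{domain} for $\sigma$ is a subspace $\cV\subseteq V_\sigma^\infty$ that is dense in $V_\sigma$ and invariant under $H$ and $\h$. Letting $\n_-$ act trivially on $\cV$, we form the Verma module and its Shapovalov form:
\[
M(\cV):=\cU\otimes_{\cU(\h_\C+\n_-)}\cV\cong\cU(\n_+)\otimes\cV,\qquad
\la u\otimes v,u'\otimes v'\ra:=\la v,d\sigma(E_0(u^*u'))v'\ra .
\]
This form is Hermitian, and $\g$ acts skew-symmetrically. For $R\in\R$, let $M^R(\cV)$ be the span of the vectors $y_1\cdots y_r\otimes v$ with $r\geq0$, $v\in\cV$ and $y_i\in\g_\C(I_i)$, where the $I_i\subseteq[\delta,\infty)$ are compact intervals with $\sum_i\max I_i\le R$. Thus $M^R(\cV)=0$ for $R<0$.

\begin{lemma}\label{lem:verma}~
\begin{enumerate}
\item For $v,v'\in\cV$, the map $(x_1,\dots,x_n)\mapsto\la v,d\sigma(E_0(x_1\cdots x_n))v'\ra$ is continuous on $\g_\C^n$.
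\item For every compact interval $I\subseteq\R$ we have $\g_\C(I)M^R(\cV)\subseteq M^{R+\max I}(\cV)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Reordering the factors writes $E_0(x_1\cdots x_n)$ as a finite sum of products $h_1\cdots h_k$. Each $h_i\in\h_\C$ is obtained from the $x_j$ by brackets and by the three continuous projections. Now use that $v'$ is smooth.

(2) Let $x\in\g_\C(I)$. Its three components again lie in $\g_\C(I)$. We argue by induction on the number $r$ of factors of a spanning vector. For $r=0$, the $\n_-$-component acts as zero, the $\h_\C$-component vanishes unless $0\in I$, and the $\n_+$-component is covered by the definition. For $r\geq1$, write $xy_1\eta=y_1x\eta+[x,y_1]\eta$ and note that $[x,y_1]\in\g_\C(I+I_1)$.
\end{proof}

\subsection{The inducibility criterion}

\begin{definition}
For a smooth unitary representation $\rho$ of $G$, let $V(\rho)$ be the closure of the space of smooth vectors annihilated by $d\rho(\n_-)$. We say that $\rho$ is \emph{holomorphically induced} from $\sigma$ if $V_\sigma$ can be identified, isometrically and $H$-equivariantly, with a $G$-cyclic subspace of $\cH_\rho$ in which the smooth vectors annihilated by $d\rho(\n_-)$ are dense.
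\end{definition}

This is the characterization of holomorphic induction in \cite[Sec.~4.2]{Nie23}, for the trivial extension to $\n_-$, with smooth vectors in place of analytic ones.

\begin{theorem}\label{thm:main}
In the setting of Section~\ref{sec:setting}, the following are equivalent for a smooth unitary representation $\sigma$ of $H$.
\begin{enumerate}
\item Some smooth unitary representation $\rho$ of $G$ is holomorphically induced from $\sigma$.
\item The representation $\sigma$ satisfies \eqref{eq:P}.
\item The inequalities \eqref{eq:P} hold for all $v_i$ in some domain for $\sigma$, and all $u_i$ in the unital algebra generated by some dense subspace of $\n_+$.
\end{enumerate}
In this case $\rho$ is unique up to unitary equivalence, $V(\rho)=V_\sigma$, and every $H$-smooth vector in $V_\sigma$ is $G$-smooth. Moreover, $\rho$ extends to a smooth positive energy representation of $G\rtimes_\alpha\R$ whose space of zero energy is $V_\sigma$.
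\end{theorem}

We first draw two consequences.

\begin{corollary}\label{cor:class}
Holomorphic induction is a bijection from the equivalence classes of smooth unitary $H$-representations that satisfy \eqref{eq:P} onto the equivalence classes of smooth positive energy representations of $G$. Its inverse is $\rho\mapsto V(\rho)$. Irreducible representations correspond to irreducible ones.
\end{corollary}
\begin{proof}
Under the spectral gap condition, $V(\rho)$ is cyclic for every smooth positive energy representation $\rho$ \cite[Sec.~7.1.2]{Nie23}. The proof given there rests on \cite{NSZ15} and does not use the BCH property. So $\rho$ is holomorphically induced from $V(\rho)$, and Theorem~\ref{thm:main} gives the bijection. Both the bijection and its inverse respect direct sums, and \eqref{eq:P} passes to subrepresentations. This gives the last claim.
\end{proof}

\begin{corollary}
If $\sigma$ satisfies \eqref{eq:P}, then it is trivial on the kernel of $H\to G$. So when $H$ is a covering group of $(G^\alpha)_0$, positivity implies all the integrality conditions needed for $\sigma$ to descend.\qed
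\end{corollary}

\subsubsection*{The proof of Theorem~\ref{thm:main}}

Call a domain $\cV$ \emph{positive} if the Shapovalov form on $M(\cV)$ is positive semidefinite. By Lemma~\ref{lem:verma}(1), assertion (3) says exactly that there is a positive domain. Assertion (2) says that $V_\sigma^\infty$ is positive.

For a positive domain $\cV$, let $\cD_\cV$ be the quotient of $M(\cV)$ by the radical of the form. It is a unitary $\g$-module, by Lemma~\ref{lem:verma}(1). Its completion $\cH_\cV$ decomposes as
\begin{equation}\label{eq:split}
\cH_\cV=V_\sigma\oplus\overline{\n_+\cD_\cV}.
\end{equation}

\begin{lemma}\label{lem:exist}
If $\cV$ is positive, then $\cD_\cV$ satisfies the hypotheses of Theorem~\ref{thm:int}. The resulting representation $\rho_\cV$ is holomorphically induced from $\sigma$, and $V(\rho_\cV)=V_\sigma$. It extends to a smooth positive energy representation of $G\rtimes_\alpha\R$ whose space of zero energy is $V_\sigma$.
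\end{lemma}
\begin{proof}
Let $h_t$ be a smooth path in $H$ with $h_0=e$. Let $v\in\cV$ and put $v_t:=\sigma(h_t)v$. This curve is differentiable in $\cH_\cV$. It is bounded in the graph topology, because $\|uv_t\|^2=\la v_t,d\sigma(E_0(u^*u))v_t\ra$ is continuous in $t$. By Lemma~\ref{lem:compact}(1), it is a solution for the logarithmic derivative of $h_t$. By Lemma~\ref{lem:cov}, so is $\Ad(h_t)(u)v_t$ for every $u\in\cU$. Taking $h_t=\exp tx$ proves (a).

Let $\mathcal P$ consist of the spaces $\p=\g_\C(-I)$ with $I$ narrow. Then $[\p,\p^*]\subseteq\g_\C(I-I)\subseteq\h_\C$, so (b) holds. Condition (d) was noted in Section~\ref{sec:setting}. By Lemma~\ref{lem:verma}(2), we have $\p^nM^R(\cV)=0$ as soon as $n\delta>R$. The image of $\bigcup_RM^R(\cV)$ is dense in the graph topology, by Lemma~\ref{lem:equi} and the density of the elements with compact spectrum. This proves (c).

Theorem~\ref{thm:int} now gives $\rho_\cV$. Since $v_t$ is a solution, $\rho_\cV$ and $\sigma$ define the same action of $H$ on $V_\sigma$. The vectors in $\cV$ are smooth and annihilated by $\n_-$. The closed invariant subspace that they generate contains $\cU\cV=\cD_\cV$, so $V_\sigma$ is cyclic. Any smooth vector annihilated by $\n_-$ is orthogonal to $\n_+\cD_\cV$. By \eqref{eq:split}, it follows that $V(\rho_\cV)=V_\sigma$.

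As $E_0\circ\dot\alpha_t=E_0$, the formula $U_t(u\otimes v):=\dot\alpha_t(u)\otimes v$ defines a strongly continuous unitary group on $\cH_\cV$. It maps solutions for $\xi$ to solutions for $\dot\alpha_t\xi$. Hence $U_t\rho_\cV(g)U_{-t}=\rho_\cV(\alpha_t(g))$. It fixes the cyclic subspace $\cV$ pointwise, so the extension to $G\rtimes_\alpha\R$ is smooth. Finally, if $y_i\in\g_\C(I_i)$, then $y_1\cdots y_r\otimes v$ has spectrum in $I_1+\dots+I_r$. So $U$ has spectrum in $[\delta,\infty)$ on the second summand of \eqref{eq:split}.
\end{proof}

\begin{lemma}\label{lem:recog}
Let $\rho$ be holomorphically induced from $\sigma$. Let $\cV$ be a domain consisting of $G$-smooth vectors annihilated by $\n_-$. Then $\cV$ is positive, and $\rho\cong\rho_\cV$.
\end{lemma}
\begin{proof}
Since $\n_-$ annihilates $\cV$, the map $u\otimes v\mapsto d\rho(u)v$ carries the Shapovalov form to the inner product of $\cH_\rho$. So $\cV$ is positive, and we may regard $\cH_\cV$ as a subspace of $\cH_\rho$. For $\phi\in\cH_\rho^\infty$ and $\psi\in\cD_\cV$, the function $\la\rho(g_t^\xi)\phi,\rho_\cV(g_t^\xi)\psi\ra$ has derivative zero, by skew-symmetry. Hence $\rho(g)\psi=\rho_\cV(g)\psi$ for all $g\in G$. So $\cH_\cV$ is invariant. It contains the cyclic subspace $V_\sigma$, and therefore equals $\cH_\rho$.
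\end{proof}

\begin{lemma}\label{lem:upgrade}
If some domain $\cV$ is positive, then $V_\sigma^\infty$ is positive.
\end{lemma}
\begin{proof}
Write $M^R:=M^R(V_\sigma^\infty)$. For $\eta\in M(V_\sigma^\infty)$, let $J\eta\in\cH_\cV$ denote the vector, if there is one, such that $\la\phi,J\eta\ra=\la\phi,\eta\ra$ for all $\phi\in M(\cV)$. We claim that $J$ is defined on each $M^R$ and preserves the form there. The form is then positive on $\bigcup_RM^R$, and the lemma follows from Lemma~\ref{lem:verma}(1).

For $0\le R<\delta$ we have $M^R=V_\sigma^\infty$, and $J$ is the inclusion into $\cH_\cV$. Let $R\geq\delta$, and assume the claim for $R-\delta$. The space $M^R$ is spanned by $V_\sigma^\infty$ and by the vectors $\eta=a^*\eta'$, where $I$ is narrow, $a\in\g_\C(-I)$ and $\eta'\in M^{R-\max I}$. Put $\Delta:=a^*a+aa^*$. By Lemma~\ref{lem:verma}(2),
\[
\Delta\eta'\in M^{R-\min I}\subseteq M^{R-\delta}.
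\]
So $J\eta'$ and $J\Delta\eta'$ both exist, which means that $J\eta'$ lies in the domain of the adjoint of $\Delta|_{\cD_\cV}$. By Corollary~\ref{cor:esa}, there are $\phi_k\in\cD_\cV$ such that $\phi_k\to J\eta'$ and $\Delta\phi_k$ converges. Since $\|a^*\phi\|^2\le\la\phi,\Delta\phi\ra$ on $\cD_\cV$, the sequence $a^*\phi_k$ converges as well. Its limit has the defining property of $J\eta$. Thus $J$ is defined on $M^R$.

Let $\zeta\in M^R$. Then $a\zeta\in M^{R-\delta}$, so the induction hypothesis gives
\[
\la J\eta,J\zeta\ra=\lim_k\la a^*\phi_k,\zeta\ra=\lim_k\la\phi_k,a\zeta\ra=\la J\eta',J(a\zeta)\ra=\la\eta',a\zeta\ra=\la\eta,\zeta\ra .
\]
Together with Hermitian symmetry and the case of $V_\sigma^\infty$, this proves the claim for $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1). The $G$-smooth vectors in $V_\sigma$ that are annihilated by $\n_-$ form a domain $\cV$. By Lemma~\ref{lem:recog} it is positive, so (3) holds, and $\rho\cong\rho_\cV$. Lemma~\ref{lem:upgrade} shows that (3) implies (2), and Lemma~\ref{lem:exist} shows that (2) implies (1).

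Now apply Lemma~\ref{lem:recog} to the representation $\rho_{V_\sigma^\infty}$ and the domain $\cV$ above. This gives $\rho_{V_\sigma^\infty}\cong\rho_\cV\cong\rho$, by equivalences that are the identity on $V_\sigma$. So $\rho$ is unique, and $V_\sigma^\infty$ consists of $G$-smooth vectors. The remaining statements are part of Lemma~\ref{lem:exist}.
\end{proof}

\section{Examples}\label{sec:ex}
\setcounter{subsection}{1}
\setcounter{theorem}{0}

If a group below is not $1$-connected, we apply the results to the universal cover of its identity component.

\begin{example}[Banach--Lie groups]
Banach--Lie groups are regular, and their Lie algebras are locally Sobolev. Corollary~\ref{cor:class} therefore parametrizes the smooth positive energy representations for every smooth $\T$-action on a Banach--Lie group, with no condition on $\sigma$ other than \eqref{eq:P}. For finite-dimensional groups of type $R$, an injection from the irreducible positive energy representations into $\widehat H$ is constructed in \cite[Sec.~8]{Nie23}. Corollary~\ref{cor:class} identifies its image and removes the restriction to type $R$. For semisimple $G$ and finite-dimensional $\sigma$, we recover Harish-Chandra's integration of unitary lowest weight modules.
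\end{example}

\begin{example}[Loop groups and the Virasoro group]
Affine algebras and the Virasoro algebra are locally Sobolev by Proposition~\ref{prop:sob}. With $\alpha$ given by rotations, Theorem~\ref{thm:main} shows that all their unitary lowest weight modules integrate. These are the theorems of Goodman and Wallach \cite{GW84,GW85}. Here they follow from one argument, which uses neither the Sugawara construction nor estimates for the modes $L_n$. For the Virasoro group we also recover the correspondence with lowest weight modules in \cite{NS15}, without a complex structure on $G/H$.
\end{example}

\begin{example}[Gauge groups and automorphism groups of bundles]
Let $P\to X$ be a principal bundle with compact structure group over a closed manifold, and let $\T$ act on $P$ by bundle automorphisms. Let $G$ be a central extension of the gauge group by $\T$ to which the action lifts. If the action on $X$ has no fixed points, the positive energy representations were classified in \cite{JN21}. When there are fixed points, \cite[Sec.~8]{Nie23} proposes to determine the inducible representations of $H$.

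Gauge algebras are locally multiplicatively convex, so Theorem~\ref{thm:main} applies for every fixed point set. It shows that the inequalities \eqref{eq:P} are the only obstruction. Solving them for a particular action is a separate problem, which no longer involves the group $G$. The same conclusion holds for central extensions of the full automorphism group of $P$, which is in general not BCH. Its Lie algebra consists of the invariant vector fields on $P$ and is covered by Proposition~\ref{prop:sob}(2).
\end{example}

\begin{example}[The role of the hypotheses]
Positivity of the energy cannot be omitted. The Lie algebra of the Euclidean motion group of the plane acts skew-symmetrically on the smooth functions with compact support in an open disc. The rotations about the center act on this module, but the module does not integrate.

Some restriction on the Lie algebra is needed as well. Let $b$ be the annihilation operator of the harmonic oscillator, acting on the finite linear combinations of its eigenvectors. This is a unitary module of positive energy for the abstract graded Lie algebra generated by $b^3$ and $(b^*)^3$, and the part of degree zero acts diagonally. Yet $b^3-(b^*)^3$ is not essentially skew-adjoint, since it is a sum of Jacobi matrices in the limit circle case, with entries of order $n^{3/2}$.
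\end{example}

\begin{problem}\label{prob}
Does Theorem~\ref{thm:main} hold for every $1$-connected regular Fr\'echet--Lie group? Does it hold if the spectral gap condition is weakened to the splitting condition of \cite[Sec.~7]{Nie23}? Our proof uses the Sobolev condition for the estimates of Section~\ref{sec:est}, and it uses the gap to ensure that $[a,a^*]\in\h_\C$.
\end{problem}

\end{document}
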